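\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}

\begin{document}
\title[Homologically balanced nilpotent groups]
{Homologically balanced nilpotent groups of large Hirsch length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are 2-generator nilpotent groups $G$ of arbitrarily large
Hirsch length with $\beta_2(G;k)=\beta_1(G;k)=2$ for every field $k$.
This answers a question of Hillman.
We also disprove a conjecture of Freedman, Hain and Teichner, by finding
torsion-free nilpotent groups $G$ with
$G/\gamma_4G\cong F(2)/\gamma_4F(2)$ and $\beta_2(G;\Q)=2$.
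\end{abstract}

\keywords{Betti number, Hirsch length, homologically balanced, nilpotent,
pro-$p$ group}

\subjclass{20F18, 20J05, 20E18}

\maketitle

A finitely generated group $G$ is {\it homologically balanced\/} if
$\beta_2(G;k)\leq\beta_1(G;k)$ for every field $k$.
This is the basic necessary condition for $G$ to have a presentation with
as many generators as relations.
Hillman showed that a homologically balanced nilpotent group of Hirsch length
$h(G)>3$ has $\beta_1(G;\Q)=2$, that exactly one torsion-free such group has
$h=4$, and that $h=5$ and $h=7$ are impossible \cite{Hi22}.
(The case $h=7$ rests on \cite{CJP}.)
He also proposed an example with $h=6$, and asked whether $h>7$ ever occurs.
We shall show that the Hirsch lengths of homologically balanced nilpotent groups
are unbounded (Theorem \ref{main}).
We do not claim that our examples are torsion-free, or that they have
balanced presentations.

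For the single field $\Q$ unboundedness is known from Lie theory,
since Burde, Eick and de Graaf have given filiform Lie algebras with
$\beta_2=2$ in each dimension $\geq13$ \cite[Proposition 5.5]{BEG}.
A lattice in a corresponding Lie group satisfies the required inequality
in all but finitely many characteristics.
The difficulty is to leave no exceptional primes, and the prime 2 is the hardest.
(We shall see in \S1 that the example with $h=6$ mentioned above fails there.)

We start from a 2-relator group of infinite Hirsch length, and alter one
relator by a commutator of large weight.
This leaves a large nilpotent quotient unchanged, but should cause the lower
central series to stop.
The model is Benoist's family of Lie algebras with two generators and two
relations, in which the general member is finite-dimensional although
special members are not \cite{Be95}.
The use of two commuting operators to generate many commutator relations
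from one goes back to Baumslag \cite{Ba72}.

The presentations are given in \S1.
In \S\S2--4 we prove that all the pro-$p$ completions have finite rank
(Theorem \ref{rank}), by showing that otherwise the group would act on
$\F_p((T))$ in a manner incompatible with its relations.
In \S5 a further perturbation makes these completions nilpotent,
and we deduce the main result.
The last section is independent of \S\S2--5.
Freedman, Hain and Teichner conjectured that no nilpotent group $G$ with
$G/\gamma_4G\cong F(2)/\gamma_4F(2)$ has $\beta_2(G;\Q)=\beta_1(G;\Q)$
\cite{FHT}. (See also \cite[\S2]{Hi22} and \cite[\S3]{Hi26}.)
Theorem \ref{FHT} gives counterexamples of arbitrarily large Hirsch length.

\section{preliminaries}

We write $[g,w]=gwg^{-1}w^{-1}$ and ${}^gw=gwg^{-1}$,
and $\gamma_iG$ for the terms of the lower central series.
Let $F=F(2)$ be free on $x$ and $y$, and let $c_0=[x,y]$ and $c_{j+1}=[x,c_j]$.
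Subgroups of pro-$p$ groups are understood to be closed.
The order of a Laurent series $g$ in $T$ is $v(g)$, and its derivative is $g'$.
We shall use the inequality $\beta_2(N;\Q)>\frac14\beta_1(N;\Q)^2$,
which holds for finitely generated nilpotent groups $N$ with $h(N)>2$ \cite{FHT}.

\begin{lemma}
\label{hopf}
Let $G=\langle x,y\mid r_1,r_2\rangle$, where $r_1,r_2\in F'$.
Suppose that $\gamma_cG=\gamma_{c+1}G$ and that $N=G/\gamma_cG$ has $h(N)>2$.
Then $H_1(N;\Z)\cong H_2(N;\Z)\cong\Z^2$.
\end{lemma}

\begin{proof}
Write $N=F/R$. Then $R\leq F'$, and $R$ is normally generated by $r_1$, $r_2$
and $\gamma_{c+1}F\leq[F,R]$.
Hence $H_2(N;\Z)=R/[F,R]$ is generated by two elements.
It has rank $>1$, by the above inequality.
\end{proof}

A pro-$p$ group has {\it finite rank\/} if there is a bound on the number of
generators needed for its subgroups.
Such groups satisfy the maximal condition on subgroups,
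and the class is closed under extensions.
The following criteria are due to Lazard and to Lubotzky and Mann.

\begin{thm}
\cite[Chapters 3, 8 and 11]{DDMS}
A finitely generated pro-$p$ group $P$ has finite rank if and only if it is
$p$-adic analytic, and if and only if two consecutive dimension subgroups
$D_i(P)$ and $D_{i+1}(P)$ over $\F_p$ are equal.
If $P'\leq P^{p^2}$ then $P$ has finite rank.
\qed
\end{thm}

The dimension subgroups of a finitely generated free pro-$p$ group are open,
and map onto those of any quotient. This gives the next lemma.

\begin{lemma}
\label{open}
If a finite pro-$p$ presentation defines a group of finite rank, then so does
every presentation with sufficiently nearby relators.
\qed
\end{lemma}

For integers $a$, $b$ and $n\geq13$ with $n\equiv1\bmod12$, let
\[
G(n,a,b)=\langle x,y\mid [y,c_0]=c_2^bc_3,~[c_0,c_1]=c_{n+1}c_{n+3}^a\rangle,
\]
and put
\[
t=1+T,\qquad f=1+bT^2+T^3,\qquad q=T^n(1+aT^2).
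\]
If $G=G(n,a,b)$ then $G'/G''\cong\Z[T,t^{-1},f^{-1}]/(Tq)$,
with $c_j$ corresponding to $T^j$, and with $x$ and $y$ acting as $t$ and $f$.
On factoring out $T^{n+1}$ we obtain a nilpotent quotient of $G$ of class $n+2$
and Hirsch length $n+3$.
If $P$ is a pro-$p$ completion of $G$ then $P/P''$ is nilpotent,
since $1+aT^2$ is a unit in $\Z_p[[T]]$.

We shall say that $(p,n,a,b)$ is {\it admissible\/} if either $p=2$ and $a=b=0$,
or $p$ is an odd prime not dividing $b$ and in $\F_p((T))$ we have
\[
v(q')\leq n+1\quad\text{and}\quad v(\kappa_0')\leq n-1,
\quad\text{where }\kappa_0=(qq'f/f')'/q'.
\]

\begin{lemma}
\label{adm}
Let $p$ be an odd prime not dividing $b$.
Then $(p,n,a,b)$ is admissible for all $a$ in some residue class modulo $p$,
and for all $a$ if $p\nmid n(n-1)(n-2)$.
\end{lemma}

\begin{proof}
We have $2bf/f'=T^{-1}-\frac3{2b}+\cdots$.
If $p\nmid n$ then $v(q')=n-1$.
In this case the coefficient of $T^{n-3}$ in $2b\kappa_0'$ is $2(n-1)(n-2)$,
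and the coefficient of $T^{n-1}$ is $(2n^2+2n+4)a$ plus a term independent of $a$.
The factor $2n^2+2n+4$ is congruent to 8 or 16 if $p$ divides $n-1$ or $n-2$.
If $p\mid n$ then $p\not=3$, and we take $a\equiv1$.
Then $q'=2T^{n+1}$ and $2b\kappa_0'=\frac3{2b}T^{n-2}+\cdots$.
\end{proof}

The group $G=K\rtimes_\theta\Z$ of \cite[\S5]{Hi22} illustrates the trouble
at the prime 2.
There $K$ is a central extension of $\Z^4$ by $\Z$,
and $\theta$ acts unipotently on $\Z^4$.
The image of $H^2(\Z^4;\F_2)$ in $H^2(K;\F_2)$ has dimension 5,
and is annihilated by $(\theta-1)^4=\theta^4-1$,
because $\theta^4$ acts trivially on $H^1(\Z^4;\F_2)$.
Thus $\theta$ fixes a subspace of dimension $\geq2$,
and the Wang sequence gives $\beta_2(G;\F_2)\geq3>\beta_1(G;\F_2)$.

\section{a filtration of the commutator subgroup}

In \S\S2--4 we assume that $(p,n,a,b)$ is admissible,
and $P$ is the pro-$p$ completion of $G(n,a,b)$.
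Let $k=\F_p$ and $\ell=n-4$, and let $d=2$ if $p$ is odd and $d=3$ if $p=2$.

The $c_j$ generate $H=P'$, since they generate $H/H'$.
Give $c_j$ the weight $n+j$, and for $m\geq n$ let $H_m$ be the subgroup
generated by the iterated commutators in the $c_j$ of total weight $\geq m$.
Then $[H_l,H_m]\leq H_{l+m}$, $[x,H_m]\leq H_{m+1}$ and $\bigcap H_m=1$.
The first relation and the identity
${}^yc_{j+1}=[c_0^{-1}x,{}^yc_j]$ give, by induction,
\begin{equation}
\label{yc}
{}^yc_j\equiv c_{j+2}^bc_{j+3}c_j\mod H_{2n-1+j}.
\end{equation}
Hence $[y,H_m]\leq H_{m+d}$, and each $P/H_m$ is nilpotent.

Let $V_m=H_m/H_{m+\ell}H_m^p$.
In the commutator identities which express bilinearity and the Jacobi identity,
each error term has an extra entry, and so has weight greater by at least $n$.
Thus commutation makes $\bigoplus V_m$ a graded Lie algebra over $k$,
on which $X=[x,-]$ and $Y=[y,-]$ induce linear maps of degrees 1 and $d$.

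Let $\LL$ be the completed free Lie algebra over $k$ on generators $z_j$
of weight $n+j$, for $j\geq0$, and let $\LL_m$ be the part of weight $\geq m$.
Sending $z_j$ to $c_j$ defines epimorphisms $\theta:\LL_m\to V_m$,
compatible with brackets.
We identify the part of $\LL$ of length one with $A=k[[T]]$, via $z_j=T^j$.
Multiplication by $t$ and by $f$ on $A$ extend to automorphisms
$1+X$ and $1+Y$ of $\LL$.
By (\ref{yc}) and the same commutator identities,
$\theta X=X\theta$ and $\theta Y=Y\theta$,
as maps from $\LL_m$ to $V_{m+1}$ and $V_{m+d}$.

We identify the part of length two with $S=k[[e_1,e_2]]$,
where $e_1=u_1+u_2$ and $e_2=u_1u_2$, via
\[
[z_i,z_j]=(u_1^iu_2^j-u_1^ju_2^i)/(u_2-u_1).
\]
Orders and degrees are taken in $u_1$ and $u_2$,
so that order $i$ corresponds to weight $2n+1+i$.
On $S$ the operators $X$ and $Y$ are multiplication by $e_1+e_2$ and
$f(u_1)f(u_2)-1$.
Their leading forms are $e_1$ and either $b(e_1^2-2e_2)$ (for $p$ odd)
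or $e_1^3+e_1e_2$ (for $p=2$), and are algebraically independent.
Let $R=k[[X,Y]]\subseteq S$.
If $p$ is odd then $R=S$.
If $p=2$ the leading forms of $R$ span $\bar R=k[e_1,e_1e_2]$,
which has basis $\{e_1^ie_2^j\mid i\geq j\}$.

\begin{lemma}
\label{cubic}
Every element of $[A,S]\cap\LL_m$ is a sum $\sum_j[z_j,\phi_j]$,
with each $\phi_j$ in $R$ and each term in $\LL_m$.
\end{lemma}

\begin{proof}
We may assume that $p=2$, and pass to the associated graded spaces
$\bar A$ and $\bar S$.
Since $[\bar A,\bar S]$ is the quotient of $\bar A\otimes\bar S$ by
$\wedge^3\bar A$, it is enough to show that
$\wedge^3\bar A\to\bar A\otimes(\bar S/\bar R)$ is bijective.
Identify $\bar A\otimes\bar S$ with $k[e_1,e_2,u]$.
Then $\wedge^3\bar A$ becomes $Q\,k[E_1,E_2,E_3]$, where $Q=u^2+e_1u+e_2$
and the $E_i$ are the elementary symmetric functions of $u_1,u_2,u$.
Source and target both have Hilbert series $z^2/(1-z)(1-z^2)(1-z^3)$,
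so we need only check injectivity.

Regrade by giving $e_1$, $e_2$ and $u$ the degrees $-1$, 1 and 0.
Then $\bar R[u]$ is the part of degree $\leq0$.
The top terms of $E_1=u+e_1$, $E_2=e_2+ue_1$ and $E_3+E_1E_2=e_1Q$ are
$u$, $e_2$ and $e_1e_2$.
These are algebraically independent and have degrees $\geq0$.
Hence every nonzero element of $Q\,k[E_1,E_2,E_3]$ has degree $\geq1$.
\end{proof}

Define $\omega:S\to A$ by $\omega(\phi)=Tq\cdot\phi|_{u_1=T,u_2=0}$,
so that
\[
\omega[z,z']=z(0)qz'-z'(0)qz\qquad\text{for }z,z'\in A,
\]
and let $\pi(\phi)=\phi-\omega(\phi)$.
The map $\pi:S\to\LL$ respects weights and commutes with $X$ and $Y$.
The second relation says that $\theta\pi(1)=0$.
Therefore $\theta\pi(R\cap\LL_m)=0$ in $V_m$, for all $m$.
Let $W_m=\theta\pi(S\cap\LL_m)$ and $q^*=q(u_1)+q(u_2)$.

\begin{lemma}
\label{structure}
\begin{enumerate}
\item $V_m=\theta(A\cap\LL_m)+W_m$, and $W_m=0$ if $p$ is odd.
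\item If $w\in W_m$ then $X^iw=0$ in $V_{m+i}$ for all large $i$.
\item If $\phi\in S$ has order $\geq i$ then there is a $\phi_0\in R$
of order $\geq i+j$ such that, in $V_{3n+1+i+j}$,
\[
\theta[z_j,\pi\phi]=\theta\pi\bigl(z_j(0)q^*\phi-q^*\phi_0\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\theta=\theta\omega$ on $R$, Lemma \ref{cubic} allows us to shorten any
monomial of length $\geq3$ without changing its image. This gives (1).
If $\phi\in S$ has order $\geq i$ then $X^i\phi$ is congruent modulo $R$
to an element of order $>2i$. Repeating this $\ell$ times gives (2).

Let $\nu(z\otimes\phi)=[z,\pi\phi]-z(0)\pi(q^*\phi)$.
Summing cyclically over $z,z',z''\in A$, and using
$q^*[z',z'']=[qz',z'']+[z',qz'']$, we find that
\[
\sum[z,\pi[z',z'']]=-\sum[z,\omega[z',z'']]=\sum z(0)q^*[z',z''],
\]
and that $\omega$ annihilates the last sum.
Thus $\nu$ vanishes on $\wedge^3A$, and so $\nu(z\otimes\phi)$ depends only on
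$[z,\phi]$.
Write $[z_j,\phi]=\sum_r[z_r,\phi_r]$ as in Lemma \ref{cubic}.
Then $\theta\nu(z_j\otimes\phi)=-\theta\pi(q^*\phi_0)$, which is (3).
\end{proof}

\begin{lemma}
\label{indep}
If $P$ has infinite rank and $L\leq m$, then the $c_j$ with $m\leq n+j<m+L$
are linearly independent in $U_m=H_m/H_{m+L}H_m^p$.
\end{lemma}

\begin{proof}
Otherwise $c_j\in H_{n+j+1}H_{n+j-e}^p$ for some such $j$, where $e=n+j-m$.
Applying $X$, we see that this holds for all larger $j$, with the same $e$.
By Lemma \ref{structure}, $H_l/H_{l+1}H_l^p$ is spanned by $c_{l-n}$ and
the $[c_i,c_j]$ of weight $l$. If $l$ is large then so is one of $i$ and $j$.
Hence $H_l\leq H_{l+1}H_{l-e}^p$ for all large $l$.
Iteration gives $H_{l-e}\leq H_{l+1}H_{l-2e}^p$,
and so $H_l\leq H_{l+1}H_{l-2e}^{p^2}$, as $H_{l-2e}/H_{l+1}$ is abelian.
Thus $H_l'\leq H_{2l}\leq H_l^{p^2}$ for large $l$.
It follows that $H_l$ is finitely generated and has finite rank.
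Since $P/H_l$ is nilpotent, $P$ has finite rank.
\end{proof}

Suppose now that $P$ has infinite rank.
We identify the span of the $c_j$ in $U_m$ with $T^mk[[T]]/(T^{m+L})$,
via $c_j\mapsto T^{n+j}$.
The map $X$ induces homomorphisms $U_m\to U_{m+1}$.
If $g\in H_m$ then repeated use of parts (1) and (2) of Lemma \ref{structure}
shows that the image of $X^ig$ in $U_{m+i}$ lies in the span of the $c_j$,
for large $i$.
Thus we may define a homomorphism
\[
\lambda:H_m\to T^mk[[T]]/(T^{m+L}),\qquad\lambda(g)=T^{-i}X^ig\quad(i\gg0).
\]
These maps are compatible as $m$ and $L$ vary.
They satisfy $\lambda(c_j)=T^{n+j}$ and $\lambda[x,g]=T\lambda(g)$,
and the induced map from $V_m$ to $T^mk[[T]]/(T^{m+\ell})$ has kernel $W_m$.
In particular, for $j\geq1$,
\begin{equation}
\label{c01}
\lambda[c_0,c_j]\equiv q\lambda(c_j)\bmod T^{2n+j+\ell},\qquad
\lambda[c_1,c_j]\equiv0\bmod T^{2n+1+j+\ell}.
\end{equation}
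For $\delta\leq m$ let
$N_m^\delta=\{g\in H_m\mid\lambda(g)\equiv0\bmod T^{m+\delta}\}$.

\begin{lemma}
\label{normal}
If $P$ has infinite rank then, for each $\delta$, the subgroup $N_m^\delta$
is normal in $P$ for all large $m$.
\end{lemma}

If $p$ is odd this is clear, since then $N_m^\delta=H_{m+\delta}H_m^p$.

\section{the case $p=2$}

This section is devoted to the proof of Lemma \ref{normal} for $p=2$.
Thus $f=1+T^3$ and $q=T^n$.
We shall show by induction on $\delta$ that there is an $m_0=m_0(\delta)$ such that
\begin{equation}
[H_l,N_m^\delta]\leq N_{l+m}^\delta
\quad\text{for all }l\geq n\text{ and }m\geq m_0.
\tag{$*_\delta$}
\end{equation}
This is trivial if $\delta=0$.
Assume $(*_\delta)$, and let $L=\delta+4n$ and $K_m=N_m^L$.
Throughout, $m$ is large.
If $e\leq L$ then each $g\in N_m^e$ may be written as $g=g_0w$,
where $g_0\in H_{m+e}$ is a product of $c_j$'s and $w\in K_m$.
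Hence $[H_l,N_m^e]\leq N_{l+m}^{\min(e,\delta)}$,
and the image of $K_m$ in $V_m$ is $W_m$.

\medskip
\noindent{\it Step 1: ${}^yK_m\leq N_m^{\delta+n-1}$ for all large $m$.}

Suppose that ${}^yK_m\leq N_m^e$ for all large $m$, where $0\leq e\leq\delta+n-2$,
and let $w\in K_m$.
Then $\lambda[c_0,{}^{yx}w]$ is divisible by $T^{m+n+\min(e,\delta)}$,
and so by $T^{m+e+2}$.
Since $xy=c_0yx$, it follows that
\[
T\lambda({}^yw)\equiv\lambda({}^y(Xw))\mod T^{m+e+2}.
\]
As $Xw\in K_{m+1}$ we may iterate, to get
$T^i\lambda({}^yw)\equiv\lambda({}^y(X^iw))$ modulo $T^{m+e+i+1}$.
But $X^iw$ is trivial in $U_{m+i}$ for large $i$, and so ${}^yw\in N_m^{e+1}$.
This proves the claim, by induction on $e$.

Together with (\ref{yc}), it shows that
\begin{equation}
\label{yeq}
\lambda({}^yg)\equiv f\lambda(g)\mod T^{m+e+n-1}
\qquad\text{if }g\in N_m^e\text{ and }e\leq\delta.
\end{equation}
In particular $y$ normalizes $N_m^\delta$, as does $x$.
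Thus Lemma \ref{normal} will follow once we have established $(*_{\delta+1})$.

\medskip
\noindent{\it Step 2: $[c_i,c_j]\in N_{2n+i+j}^{\delta+1}$
if $i$ and $j$ are both large.}

Suppose that this holds with some $e\leq\delta$ in place of $\delta+1$.
Then $[H_l,H_m]\leq N_{l+m}^e$ for large $l$ and $m$, by $(*_\delta)$.
Let $r_{i,j}$ be the coefficient of $T^{2n+i+j+e}$ in $\lambda[c_i,c_j]$.
Conjugating by $x$ and by $y$, and using (\ref{yc}) and (\ref{yeq}), we get
\[
r_{i,j}=r_{i+1,j}+r_{i,j+1}\quad\text{and}\quad r_{i,j}=r_{i+3,j}+r_{i,j+3}.
\]
Applying the first equation three times and comparing with the second gives
$0=r_{i+2,j+1}+r_{i+1,j+2}=r_{i+1,j+1}$.
So we may replace $e$ by $e+1$.

\medskip
\noindent{\it Step 3: a linear functional.}

For $g\in H_l$ and $w\in K_m$ the class of $\lambda[g,w]$ modulo
$T^{l+m+\delta+\ell}$ is additive in each variable, and depends only on the
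images of $g$ in $V_l$ and $w$ in $W_m$, by $(*_\delta)$.
Fix a large $i_0$, and let $J$ be the ideal of $S[[u]]$ generated by the
elements of $S$ of order $\geq i_0$.
By making choices on monomials we obtain a continuous linear map
$\mu:J\to k[[T]]$ such that
\[
\mu(u^j\phi)\equiv T^{-3n-1-\delta}\lambda[c_j,w]\mod T^{i+j+\ell}
\]
whenever $\phi\in S$ has order $\geq i\geq i_0$ and $w\in K_{2n+1+i}$
has image $\theta\pi\phi$.

Let $s=(1+u_1)(1+u_2)(1+u)-1=E_1+E_2+E_3$.
If $\phi\in J$ has order $\geq i$ in $u_1,u_2,u$ then $T^i$ divides $\mu(\phi)$,
and modulo $T^{i+\ell}$ we have
\begin{equation}
\label{mu}
\begin{gathered}
\mu(\phi)\equiv0\quad\text{if }\phi\in R[[u]],\\
\mu(s\phi)\equiv T\mu(\phi),\qquad
\mu(f(u_1)f(u_2)f(u)\phi)\equiv f\mu(\phi).
\end{gathered}
\end{equation}
The last two congruences come from conjugating $[c_j,w]$ by $x$ and $y$.
(For $y$ we use (\ref{yeq}), and also ${}^yw\in H_{m+\delta+n-1}K_m$,
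from Step 1.)

For odd $r$ let $P_r=u_1^r+u_2^r+u^r+E_1^r$ and
\[
\Psi_r=u_1^r+u_2^r+u^r+s^r=P_r+E_1^{r-1}E_2+(\text{order}\geq r+2).
\]
Note that $P_3=e_1Q$ and $Q=(u_1+u)(u_2+u)$. By (\ref{mu}),
\begin{equation}
\label{psi3}
\mu(\Psi_3\phi)\equiv0\mod T^{i+5}.
\end{equation}

For $\phi\in J$ homogeneous of degree $i$ let $\bar\mu(\phi)$ be the coefficient
of $T^i$ in $\mu(\phi)$, and extend $\bar\mu$ linearly to the polynomials in $J$.
Then $\bar\mu(E_1\phi)=\bar\mu(\phi)$ and $\bar\mu(e_1Q\phi)=0$,
and $\bar\mu$ vanishes on $J\cap\bar R[u]$.
Since $Q=e_2+e_1u+u^2$, we may use the second of these facts to lower the
exponent of $e_2$ in any monomial of $e_1^{i_0}J$ until it is at most $i_0$.
The result is in $\bar R[u]$, and so
\begin{equation}
\label{e1}
\bar\mu(e_1^{i_0}\phi)=0\quad\text{for all polynomials }\phi\in J.
\end{equation}

Let $M$ be a monomial in $X$ and $Y$ with at least $i_0$ factors,
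and of order $r$, say.
Its leading form is divisible by $e_1^{i_0}$.
By (\ref{e1}), the map $\phi\mapsto T^{-r-1}\mu(M\phi)$ does not lower orders.
It satisfies (\ref{mu}) with $\ell-1$ in place of $\ell$,
and so (\ref{e1}) holds for it too.
A monomial with at least $3i_0$ factors is the product of two such
monomials $M$ and an element of $J$.
Therefore, for large $i$,
\begin{equation}
\label{two}
\mu(\phi\psi)\equiv0\mod T^{i+j+2}
\end{equation}
whenever $\phi\in R$ has order $\geq i$ and $\psi\in S[[u]]$ has order $\geq j$.

\medskip
\noindent{\it Step 4: the second relation.}

Let $\phi\in S$ have large order $i$, let $m=2n+1+i$,
and let $w\in K_m$ have image $\theta\pi\phi$.
The operators $C_j=c_j-1$ on $U_m$ satisfy $C_0C_1-C_1C_0=C_{n+1}c_1c_0$.
Apply this equation to $w$, take $T^{-3n-1-\delta}\lambda$ of each term,
and reduce modulo $T^{i+n+1+\ell}$.
To evaluate the left side we write each of $C_1w$ and $C_0w$ in the form $g_0w'$,
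and use (\ref{c01}) for $g_0$ and Lemma \ref{structure}(3) for $w'$.
On the right the factor $c_1c_0$ may be ignored, by $(*_\delta)$. We obtain
\[
\bigl(q\mu(u\phi)+\mu(q^*\phi_1)\bigr)+\mu(uq^*\phi+uq^*\phi_0)
\equiv\mu(u^{n+1}\phi),
\]
where $\phi_0,\phi_1\in R$ have orders at least $i$ and $i+1$, respectively.
By (\ref{two}) and (\ref{mu}) this gives
$\mu(\Psi_nu\phi)\equiv0$ modulo $T^{i+n+3}$.

Since $n$ is odd, $P_n=ZP_3$ for a symmetric form $Z$ of degree $n-3$.
The part of $\Psi_n+Z\Psi_3$ of degree $\leq n+1$ is
\[
\Theta=E_1^2E_2(E_1^{n-3}+Z).
\]
So (\ref{psi3}) gives $\bar\mu(\Theta u\phi)=0$
for all $\phi\in k[e_1,e_2]$ of large order.
As $u=E_1+e_1$, we then have $\bar\mu(\Theta u^j\phi)=0$ for all $j\geq1$.
When $u_1=u_2$ we have $P_n/e_1=u_1^{n-1}+u^{n-1}$ and $Q=u_1^2+u^2$.
Hence at $u_1=u_2=u=1$ the value of $Z$ is $\frac{n-1}2=0$,
because $n\equiv1\bmod4$, and the value of $\Theta$ is 1.

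\medskip
\noindent{\it Step 5: the Jacobi identity.}

Let $\partial(u_1^iu_2^ju^r)=[z_i,z_j]u^r$.
This defines an epimorphism of $k[e_1,e_2,u]$-modules
$\partial:k[u_1,u_2,u]\to k[e_1,e_2,u]$.
If $i_1\geq i_0$ is large and $i,j,r\geq i_1$, then
$\bar\mu\partial(u_1^iu_2^ju^r)$ is the coefficient of $T^{3n+i+j+r+\delta}$
in $\lambda[c_r,[c_i,c_j]]$, by Step 2.
By the Hall--Witt identity, $\bar\mu\partial$ vanishes on the sum of the three
cyclic permutations of any multiple of $(ue_2)^{i_1}=(u_1u_2u)^{i_1}$.
The two nontrivial cyclic permutations of $Q$ are divisible by $e_1$.
Hence (\ref{e1}) implies that $\bar\mu$ vanishes on all multiples of
$Q^{i_0}(ue_2)^{i_1}$.

Thus $\bar\mu$ vanishes on the ideal
$(ue_2)^{i_1}(e_1^{i_0},Q^{i_0},\Theta)$ of $k[e_1,e_2,u]$.
The common zeros of $e_1$ and $Q$ have $u_1=u_2=u$,
so the only common zero of $e_1$, $Q$ and $\Theta$ is the origin.
By the Nullstellensatz, $\bar\mu$ vanishes on the multiples of $(ue_2)^{i_2}$,
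for some $i_2\geq i_1$.
Since $E_1^{i_0+i_2}\in(e_1^{i_0},u^{i_2})$ and
$\bar\mu(E_1\phi)=\bar\mu(\phi)$, it vanishes on the multiples of $e_2^{i_2}$.
With (\ref{e1}), this shows that $\bar\mu(u^j\phi)=0$ for all $j\geq0$ and all
$\phi\in k[e_1,e_2]$ of order $\geq2i_0+2i_2$.

In other words, $[c_j,N_m^{\delta+1}]\leq N_{n+j+m}^{\delta+1}$ for all $j$,
once $m$ is large enough.
The three subgroups lemma extends this to commutators in the $c_j$.
This proves $(*_{\delta+1})$, and Lemma \ref{normal} follows.
\qed

\section{finite rank}

For a $k$-linear operator $g$ on $k((T))$ let
$v(g)=\inf_{z\not=0}(v(gz)-v(z))$.
We consider only operators with $v(g)>-\infty$,
and we regard Laurent series as multiplication operators.

\begin{lemma}
\label{action}
If $P$ has infinite rank then $G(n,a,b)$ acts linearly on $k((T))$,
with $x=t$, $v(y-f)\geq n-1$ and $v(c_0-1-q)\geq2n-4$.
\end{lemma}

\begin{proof}
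For each $L$ and large $m$ the group acts on $H_m/N_m^{2L}$,
by Lemma \ref{normal}.
We identify this with $T^{-L}k[[T]]/(T^L)$ by means of $T^{-m-L}\lambda$.
The action is by unitriangular matrices, which satisfy the stated estimates,
by (\ref{yc}) and (\ref{c01}).
As $k$ is finite, these matrices converge entrywise along some sequence of
values of $L$.
Each entry of a product of triangular matrices depends on only finitely many
entries of the factors, and so the limit is an action.
\end{proof}

\begin{theorem}
\label{rank}
There is an $n_0$ such that the pro-$p$ completion of $G(n,a,b)$ has finite rank
whenever $(p,n,a,b)$ is admissible and $n\geq n_0$.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of admissible quadruples with $n\to\infty$,
each with an action as in Lemma \ref{action}.
(The prime may vary.)
All operators below depend on the term of this sequence, and we discard
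finitely many terms when necessary.
We write $g=O(\eps^j)$ if $v(g)-jn$ is bounded below.
Let $C_i=c_i-1$.
Then $y=f+O(\eps)$, $C_0=q+O(\eps^2)$ and $C_1=O(\eps^2)$.

Let $T_l$ and $T_r$ denote left and right composition with $T$.
Each raises $v$ by exactly 1.
The derivation $\Delta=T_l-T_r$ has kernel $k((T))$.
For any $g$ we may solve $\Delta g_1=g$ with $v(g_1)\geq v(g)-1$,
by setting $g_1(1)=0$ and defining $g_1(T^{\pm i})$ recursively.
We shall say that $g$ is {\it $j$-local\/} if $\Delta^ig=O(\eps^j)$
for some fixed $i$, or equivalently if $g\in\ker\Delta^i+O(\eps^j)$.
It is {\it local\/} if it is $j$-local for every $j$.
The $j$-local operators with $v\geq0$ form a ring,
which contains the inverses of those of its elements of the form $1+O(\eps)$.
The product of two $j$-local operators which are $O(\eps)$ is $(j+1)$-local.

\smallskip
\noindent{\it The action is local.}
Clearly $y$ is 1-local. Suppose that it is $j$-local.
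Let $\mathcal{X}=\Delta/(1+T_r)$, so that $\mathcal{X}g=tgt^{-1}-g$ and
\begin{equation}
\label{rec}
C_{i+1}=(\mathcal{X}C_i)c_i^{-1}.
\end{equation}
On expanding the relation $yc_0y^{-1}=c_2^bc_3c_0$ and discarding products,
we see that $\Phi C_0$ is $(j+1)$-local, where
$\Phi=f(T_l)/f(T_r)-f(\mathcal{X})$.
Now $\Phi=\varphi\Delta$, where $\varphi\in k[[T_l,T_r]]$ has leading form
$2bT_r$ (for $p$ odd) or $T_lT_r$ (for $p=2$).
Thus $\varphi$ raises $v$ by exactly $d-1$, and so $C_0$ is $(j+1)$-local.
So is $\mathcal{X}y=C_0f+C_0(y-f)$, and hence so is $y$.
Therefore $y$ is local, as is $C_i$ for each fixed $i$.

If $C_i=O(\eps^j)$ then $C_{i+r}=\mathcal{X}^rC_i+O(\eps^{j+1})$,
by (\ref{rec}), and this is $O(\eps^{j+1})$ for some fixed $r$.
Since $v(C_i)$ increases with $i$, it follows that $C_{n+1}$ and $C_{n+3}$
are $O(\eps^j)$ for every $j$.
By the second relation, so is $C_0C_1-C_1C_0$.

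\smallskip
\noindent{\it Reduction to power series.}
Let $\tilde q=q+O(\eps^2)$ be a power series. By Taylor's formula,
\[
\tilde q(T_l)-\tilde q(T_r)=
\bigl(\tilde q'(T_r)+\tilde q^{(2)}(T_r)\Delta+\cdots\bigr)\Delta,
\]
where the $\tilde q^{(r)}$ are the divided derivatives.
Since $v(q')\leq n+1$, the first factor is invertible on $\ker\Delta^i$,
for each fixed $i$, and its inverse lowers $v$ by at most $n$ plus a constant.
Hence for local $g$ and $j\geq1$:
\begin{enumerate}
\item[(a)] if $g=O(\eps^{j+1})$ then $g=qg_1-g_1q+O(\eps^{j+2})$
for some local $g_1=O(\eps^j)$;
\item[(b)] if $\tilde qg-g\tilde q=O(\eps^{j+1})$ then $g\in k((T))+O(\eps^j)$.
\end{enumerate}
If $C_0-q=O(\eps^{j+1})$ then (a) allows us to improve this to $O(\eps^{j+2})$,
by conjugating the action by $1+g_1$.
We may therefore assume that $C_0=q+O(\eps^{20})$.
The operators $x$ and $y$ are still local,
with $x=t+O(\eps)$ and $y=f+O(\eps)$.

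By (b), $C_1$ is a power series modulo $O(\eps^{19})$.
Hence so is $xqx^{-1}=q+O(\eps^2)$, which commutes with $xTx^{-1}$.
Using (b) again,
\[
xTx^{-1}=T+\xi+O(\eps^{18}),\quad\text{with }\xi=O(\eps)\text{ in }k[[T]].
\]
To this precision, conjugation by $x$ acts on $k[[T]]$ as the substitution
$\alpha:T\mapsto T+\xi$.
So $C_0,\dots,C_4$ are power series, with $C_i=O(\eps^{i+1})$.
By the first relation $yqy^{-1}=q+O(\eps^{d+1})$ is then a power series too,
and so $yTy^{-1}=T+\eta+O(\eps^{17})$, with $\eta=O(\eps)$ in $k[[T]]$.
As $q(T+\eta)-q=\eta(q'+O(\eps^2))$, we have $\eta=O(\eps^d)$.
From now on we ignore terms which are $O(\eps^{17})$.

Modulo $O(\eps^2)$ we have
\[
qft\equiv C_0yx=xy-yx\equiv(xf-fx)+(ty-yt)\equiv\xi f't.
\]
Thus $\xi=qf/f'+O(\eps^2)$.

\smallskip
\noindent{\it The contradiction.}
Let $\sigma_i=c_i'/c_i=O(\eps^{i+1})$, and write $\alpha^{d-1}(T)=T+\zeta$.
Then $\zeta=\xi$ if $p$ is odd, and $\zeta=\xi\xi'+O(\eps^3)$ if $p=2$,
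so that $v(\zeta)=n-1$ or $2n-5$.
Conjugation by $x$ and by $y$ commute on $k[[T]]$, since $c_0$ is a power series.
Hence $[y,c_i]=c_{i+2}^bc_{i+3}$ for $i=1$ as well as for $i=0$.
We compare this with $[x,c_{i+1}]=c_{i+2}$ if $p$ is odd,
and with $[x^2,c_{i+1}]=c_{i+3}c_{i+2}^2$ if $p=2$.
Taylor's formula gives
\[
\eta\sigma_i=b_0\zeta\sigma_{i+1}+O(\eps^{2d+i})\qquad(i=0,1),
\]
where $b_0=b$ if $p$ is odd and $b_0=1$ if $p=2$.
Eliminating $\eta$, we get $\sigma_0\sigma_2-\sigma_1^2=O(\eps^{d+3})$.

Let $\kappa=\sigma_1/\sigma_0=O(\eps)$.
From $\sigma_{i+1}=(1+\xi')\alpha(\sigma_i)-\sigma_i$ we find
\[
\sigma_0\sigma_2-\sigma_1^2=\sigma_0^2(1+\kappa)(\alpha(\kappa)-\kappa)
\quad\text{and}\quad
1+\kappa=\frac{(1+\xi')\alpha(q')}{q'c_1}.
\]
Hence $\alpha(\kappa)-\kappa=O(\eps^{d+1})$.

If $p$ is odd then $\kappa=(\xi q')'/q'+O(\eps^2)=\kappa_0+O(\eps^2)$.
So $\xi\kappa_0'=O(\eps^3)$, whereas $v(\xi\kappa_0')\leq2n-2$, by admissibility.

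If $p=2$ then $q'=T^{n-1}$ is a fourth power, so $\alpha(q')/q'=1+O(\eps^4)$
and $\kappa=\xi'+C_1+O(\eps^3)$.
Here $\xi=T^{n-2}+\cdots$ and $v(C_1)=2n-3$, so $v(\alpha(C_1)-C_1)\geq3n-6$.
Since $\xi''=0$ and $\binom{n-3}2$ is odd,
\[
\alpha(\xi')-\xi'=\xi^2(\xi')^{(2)}+O(\eps^4)
\]
has order exactly $3n-9$.
Thus $\alpha(\kappa)-\kappa$ is not $O(\eps^4)$.
In each case we have a contradiction.
\end{proof}

\section{from finite rank to nilpotency}

A pro-$p$ group of finite rank need not be nilpotent,
but we shall see that in our situation the exceptional relators form a null set.
(Counting quotients of random presentations against their automorphisms
is familiar from heuristics of Cohen--Lenstra type, as in \cite{BBH}.)
Let $\widehat F$ be the pro-$p$ completion of $F$.

\begin{lemma}
\label{generic}
Let $P=\langle x,y\mid r_1,r_2\rangle$ be a pro-$p$ group of finite rank
such that $P/P''$ is nilpotent, and let $\Gamma=\gamma_M\widehat F$, with $M$ large.
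Then the pro-$p$ group $P_s=\langle x,y\mid r_1s_1,r_2s_2\rangle$ is nilpotent
for almost all $s=(s_1,s_2)\in\Gamma^2$, with respect to Haar measure.
\end{lemma}

\begin{proof}
If $M$ is large then every $P_s$ has finite rank, by Lemma \ref{open},
and every $P_s/P_s''$ is nilpotent.
If $\psi$ is a homomorphism from $\widehat F$ to a finite group,
then the set of $s$ for which $\psi$ factors through $P_s$ is empty or a coset,
and has measure at most $|\psi(\Gamma)|^{-2}$.

Suppose that $P_s$ is not nilpotent.
By the maximal condition it has a non-nilpotent quotient $Q$
all of whose proper quotients are nilpotent.
Then $Q$ has trivial centre, and so has no nontrivial finite normal subgroup.

Suppose first that $Q$ has no nontrivial abelian normal subgroup.
Then its Lie algebra $\mathfrak q$ is semisimple, and $Q$ is a compact open
subgroup of $\mathrm{Aut}(\mathfrak q)$.
There are only countably many such groups, so we may fix $Q$.
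Let $Q_j$ be a cofinal sequence of finite quotients of $Q$.
At most $|Q_j|^2/|\mathrm{Aut}(Q_j)|$ normal subgroups of $\widehat F$
have quotient $Q_j$, and $\gamma_MQ$ has finite index $C$, say, in $Q$.
Hence the set of $s$ such that $P_s$ maps onto $Q$ has measure at most
$C^2/|\mathrm{Aut}(Q_j)|$.
This tends to 0, since the centre of $Q$ has infinite index.

Otherwise let $V_0\cong\Z_p^r$ be a maximal abelian normal subgroup of $Q$,
where $r>0$.
As $Q/V_0$ is nilpotent, $V_0$ is its own centralizer.
Choose $g\in Q\setminus V_0$ which is central modulo $V_0$.
Then $g-1$ is a nonzero endomorphism of the $Q$-module $V_0$.
If its kernel were nonzero then $Q$ would act unipotently on its image,
and would have nontrivial centre. So $g-1$ is injective.
Every nonzero submodule contains $(g-1)^cV_0$ for some $c$,
and so the representation $\rho$ of $Q$ on $V=\Q_p\otimes V_0$ is irreducible.
The map $z=[g,-]:Q\to V_0$ is a cocycle, and is injective on $V_0$.
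Thus we have a homomorphism
\[
\psi=(z,\rho):\widehat F\to V\rtimes GL(V)
\]
which factors through $P_s$, and $\psi(\Gamma)$ contains a lattice of translations.

The group $\rho(Q)$ is nilpotent and irreducible.
Its Zariski closure is therefore nilpotent and reductive,
and so has a central torus as identity component.
Thus the centre of $\rho(Q)$ has finite index.
Let $E$ be the centre of the simple algebra spanned by $\rho(Q)$,
and let $e=[E:\Q_p]$.
Then $\rho(Q)$ has finite image in $PGL_E(V)$.
It is not abelian, since $Q$ is not metabelian, and so $e<r$.

There are countably many fields $E$, and a finite group has only finitely many
classes of projective representations of given degree over each.
So, after conjugation, $\rho(x)$ and $\rho(y)$ are $E$-multiples of
a pair of matrices from a fixed countable set.
The pair $(z(x),z(y))$ has $2r/e$ coordinates in $E$.
The coboundaries form a subspace of half this dimension,
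and $z$ is not a coboundary.
After conjugating $\psi$ by a translation and by a scalar,
we may assume that $r/e$ of these coordinates are 0 and that another is 1.
Then $(\psi(x),\psi(y))$ lies in one of countably many affine spaces
of dimension $2e+(r-e)=e+r$ over $\Q_p$.

Fix this affine space, a lattice $V_1$ with
$\psi(\widehat F)\leq V_1\rtimes GL(V_1)$, and a lattice contained in
$\psi(\Gamma)$. There are countably many choices.
For some constant $C$, the corresponding homomorphisms $\psi$ have at most
$Cp^{(e+r)j}$ reductions modulo $p^j$,
and in each the image of $\Gamma$ has order at least $p^{rj}/C$.
The corresponding $s$ lie in a set of measure at most $C^3p^{(e-r)j}$,
which tends to 0.
\end{proof}

\begin{theorem}
\label{main}
There are $2$-generator nilpotent groups $N$ of arbitrarily large Hirsch length
with $H_1(N;\Z)\cong H_2(N;\Z)\cong\Z^2$.
In particular, $\beta_2(N;k)=\beta_1(N;k)=2$ for every field $k$.
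\end{theorem}

\begin{proof}
Let $n\geq\max\{n_0,13\}$ with $n\equiv1\bmod12$.
By Theorem \ref{rank} and Lemma \ref{open} there is an $e$ such that the
pro-2 completion of $G(n,a,b)$ has finite rank whenever $2^e$ divides $a$ and $b$.
Let $b=2^e$.
By Lemma \ref{adm} and the Chinese Remainder Theorem there is a multiple $a$
of $2^e$ such that $(p,n,a,b)$ is admissible for every odd $p$.
Then every pro-$p$ completion of
$G=G(n,a,b)=\langle x,y\mid r_1,r_2\rangle$ has finite rank.

The dimension of any one of these completions bounds the Hirsch lengths of the
nilpotent quotients of $G$.
So $\gamma_cG/\gamma_{c+1}G$ is finite for some $c>n+2$.
Let $\Sigma$ be the finite set of primes dividing its order,
and let $M>c$ be large.

For $p\in\Sigma$, Lemma \ref{generic} gives $s_1,s_2\in\gamma_M\widehat F$
such that $\widehat F/R$ is nilpotent,
where $R$ is the normal closure of $r_1s_1$ and $r_2s_2$.
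The groups $\gamma_c(\widehat F/R)$ and $R/R^p[\widehat F,R]$ are finite.
Hence $R^p[\widehat F,R]$ contains an open subgroup of $\gamma_M\widehat F$,
and multiplying the $s_i$ by elements of this subgroup does not change $R$.
As $\gamma_MF$ is dense in the product of the groups $\gamma_M\widehat F$
over $p\in\Sigma$, we may choose $s_1$ and $s_2$ in $\gamma_MF$,
independently of $p$.

Let $\widetilde G$ be the discrete group $\langle x,y\mid r_1s_1,r_2s_2\rangle$.
Then $\widetilde G/\gamma_M\widetilde G\cong G/\gamma_MG$.
Hence for $j\geq c$ the group $\gamma_j\widetilde G/\gamma_{j+1}\widetilde G$
is finite, with order divisible only by primes in $\Sigma$.
The pro-$p$ completion of $\widetilde G$ is nilpotent for each $p\in\Sigma$,
so this group is trivial for large $j$.
The quotient $N=\widetilde G/\gamma_j\widetilde G$ has $h(N)\geq n+3$,
and Lemma \ref{hopf} applies.
The final assertion follows from the Universal Coefficient Theorem.
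\end{proof}

\section{nilpotent lie algebras}

The groups of Theorem \ref{main} have a relator outside $\gamma_4F$.
If we ask only for rational balance then both relators may be taken in $\gamma_4F$.
We perturb the Serre relations for the affine Lie algebra $A_1^{(1)}$.

\begin{theorem}
\label{FHT}
There are torsion-free nilpotent groups $G$ of arbitrarily large Hirsch length
such that $G/\gamma_4G\cong F/\gamma_4F$ and $\beta_2(G;\Q)=\beta_1(G;\Q)=2$.
\end{theorem}

\begin{proof}
Let $\mathsf{e},\mathsf{h},\mathsf{f}$ be the standard basis of
$\mathfrak{sl}_2(\Q)$, and let $\mathfrak n$ be the subalgebra of
$\mathfrak{sl}_2(\Q)[\tau]$ generated by $x=\mathsf e$ and $y=\tau\mathsf f$,
each of degree 1.
It has the defining relations $(\mathrm{ad}\,x)^3y=(\mathrm{ad}\,y)^3x=0$,
by the Gabber--Kac Theorem \cite{GK}.
Its part of degree $2i$ is spanned by $\tau^i\mathsf h$,
and its part of degree $2i+1$ by $\tau^ix$ and $\tau^iy$.

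Let $m\geq2$, let $s$ be a homogeneous Lie polynomial of degree $2m+1$
with image $\tau^my$ in $\mathfrak n$, and let
\[
\mathfrak g=\langle x,y\mid(\mathrm{ad}\,x)^3y=s,~(\mathrm{ad}\,y)^3x=0\rangle.
\]
The graded algebra of the lower central series of $\mathfrak g$
is a quotient of $\mathfrak n$.
Let $y_i=(\mathrm{ad}\,x)^iy$ and $y(z)=\sum y_iz^i/i!$.
Applying $\exp(z\,\mathrm{ad}\,x)$ to the second relation gives
$[y(z),[y(z),y'(z)]]=0$ in $\mathfrak g[[z]]$.

The coefficient of $z^5$ is a combination of terms $[y_i,[y_j,y_l]]$
with $i+j+l=6$.
The only such term with no index $\geq3$ is $[y_2,[y_2,y_2]]=0$.
If $i\geq3$ then $y_i\in\gamma_{2m+i-2}\mathfrak g$,
and its class is the image of $\tau^my_{i-3}\in\mathfrak n$.
Hence the terms with one index $\geq3$ are in $\gamma_{2m+6}\mathfrak g$,
and those with two are in $\gamma_{2m+7}\mathfrak g$.
To find the class of their sum, put
\[
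U=y_0+zy_1+\tfrac{z^2}2y_2\quad\text{and}\quad
W=\tfrac{z^3}6y_0+\tfrac{z^4}{24}y_1+\tfrac{z^5}{120}y_2
\]
in $\mathfrak n[z]$.
We substitute $U+\tau^mW$ for $y(z)$, and take the part linear in $W$.

In $\mathfrak{sl}_2$ we have $[u,[v,w]]=(u,v)w-(u,w)v$,
where $(u,v)=2\,\mathrm{tr}(uv)$.
Here $y_0,y_1,y_2=\tau\mathsf f,\tau\mathsf h,-2\tau\mathsf e$,
so $(U,U)=0$ and $(U,W)=-\frac15\tau^2z^5$.
The linear part is thus $\tau^m(2(U,W)U'-(U,W)'U)$,
in which the coefficient of $z^5$ is $\frac35\tau^{m+3}\mathsf h$.
This spans the part of $\mathfrak n$ of degree $2m+6$,
and so $\gamma_{2m+6}\mathfrak g=\gamma_{2m+7}\mathfrak g$.

Let $\bar{\mathfrak g}=\mathfrak g/\gamma_{2m+6}\mathfrak g$.
Then $\beta_2(\bar{\mathfrak g})\leq2$, as in Lemma \ref{hopf},
and $\bar{\mathfrak g}$ maps onto $\mathfrak n/\gamma_{2m+1}\mathfrak n$,
which has dimension $3m$.
The group $G$ generated by $\exp x$ and $\exp y$ is a lattice in the
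1-connected Lie group with Lie algebra $\mathbb{R}\otimes\bar{\mathfrak g}$.
So $h(G)\geq3m$, and $\beta_2(G;\Q)=\beta_2(\bar{\mathfrak g})$ \cite{No54}.
Hence $\beta_2(G;\Q)=2$, by the inequality quoted in \S1.
Finally, $G/\gamma_4G$ is a quotient of the torsion-free group $F/\gamma_4F$,
and both have Hirsch length 5, so they are isomorphic.
\end{proof}

Choose two relators of such a group $G$ which span $H_2(G;\Q)$.
They lie in $\gamma_4F$, and by Stallings' Theorem \cite{St65}
their normal closure has image of full rank in $\gamma_iF/\gamma_{i+1}F$
for large $i$.
This is incompatible with the rank estimate used in \cite[\S3]{Hi26}
to argue that two relators in $\gamma_4F$ cannot define a nilpotent group.
Our examples do not decide whether that conclusion is true.

Two natural questions are left unanswered.
Is the Hirsch length bounded among {\it torsion-free\/} homologically balanced
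nilpotent groups?
Do any of the groups of Theorem \ref{main} have balanced presentations?

\end{document}
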